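\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\oB}{\overline B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[L\'evy processes with several quasi-stationary distributions]
{L\'evy processes in a ball with several quasi-stationary distributions and no Yaglom limit}
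\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible L\'evy process killed on leaving a bounded domain has a unique quasi-stationary distribution, and converges to it when conditioned to survive, provided that it has sufficiently regular transition densities. We show that without densities both conclusions fail. In every dimension $d\ge2$ we construct a symmetric L\'evy process whose killed semigroup in the unit ball is Feller and topologically irreducible, and which has two mutually singular quasi-stationary distributions with full support and the same decay rate. For a dense $G_\delta$ set of starting points, the conditional distributions approach each of them along a subsequence. Moreover, the generator has no ground state.

The process is a limit of walks on finer and finer lattices. Each of these walks survives best on finitely many cosets of its lattice, and we refine the lattice without ever connecting two of them.
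\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
Let $X=\{X_t\}_{t\ge0}$ be a L\'evy process in $\R^d$ and let $D\subset\R^d$ be a bounded open set. We write $\pr_x$ and $\pr_\nu$ for the law of the process started at a point $x$ and from a distribution $\nu$, and $\pr=\pr_0$. Consider the exit time and the killed semigroup
\[
\tau=\inf\{t\ge0:X_t\notin D\},\qquad P_tf(x)=\E_x[f(X_t);\tau>t].
\]
A probability measure $\nu$ on $D$ is a {\it quasi-stationary distribution} with {\it rate} $\rho$ if
\begin{equation}\label{eq:qsd}
\nu P_t=e^{-\rho t}\nu,\qquad t\ge0.
\end{equation}
The weak limit of $\pr_x(X_t\in\cdot\mid\tau>t)$ as $t\to\infty$, when it exists, is the {\it Yaglom limit} from $x$. We say that the killed process is {\it irreducible} if $P_t(x,U)>0$ for all $t>0$, all $x\in D$ and all non-empty open sets $U\subset D$.

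For an irreducible chain with finitely many states, the quasi-stationary distribution is unique and is the Yaglom limit from every state; see Darroch and Seneta~\cite{DS67}. The problem that we study is whether this remains true for every irreducible L\'evy process in a bounded domain.

There are many positive results, and they all require some smoothing. For an interval, Bertoin~\cite{Ber97} treated completely asymmetric processes and Kolb and Savov~\cite{KS14} treated processes with jumps of both signs, in each case with absolutely continuous transition probabilities. In any dimension, one can apply the theorems of Zhang, Li and Song~\cite{ZLS14} on processes with bounded densities, or those of Kaleta and Schilling~\cite{KaS23} and of Guillin, Nectoux and Wu~\cite{GNW24} on strong Feller semigroups. The criteria of Champagnat and Villemonais~\cite{CV23} rest on a local Doeblin condition.

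None of this applies to a L\'evy process with singular transition probabilities. Processes that are Feller but not strong Feller were studied by Bena\"im, Champagnat, O\c{c}afrain and Villemonais~\cite{BCOV}. They proved that a quasi-stationary distribution exists under mild accessibility conditions, and raised the general question of which such processes have existence without uniqueness \cite[Section~1.1]{BCOV}. Their example of a diffusion with two quasi-stationary distributions is reducible. In the other familiar counterexamples the state space is unbounded. These include Brownian motion with drift on a half-line~\cite{MS94} and the countable chains of Kesten~\cite{Kes95} and of Foley and McDonald~\cite{FM17}, whose Yaglom limits do not exist or depend on the starting state.

An irreducible L\'evy process in a bounded domain has neither of these defects. We show that the answer is nevertheless negative, even if the process is symmetric and the domain is a ball. We are not aware of an earlier example of an irreducible L\'evy process with more than one quasi-stationary distribution in a bounded domain.

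\subsection{Main results}
Denote by $C_0(D)$ the space of continuous functions on $D$ that tend to zero at the boundary. If $X$ is symmetric, then $P_t=e^{-tH}$ on $L^2(D)$ for a non-negative self-adjoint operator $H$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $D$ be the open unit ball in $\R^d$. There exist a symmetric L\'evy process $X$, whose L\'evy measure is infinite and has support $\R^d$, and a constant $\rho>0$ such that the following is true.
\begin{enumerate}[(a),leftmargin=*]
\item The killed process is irreducible, and for every $t>0$ the operator $P_t$ maps bounded continuous functions into $C_0(D)$.
\item There are two mutually singular quasi-stationary distributions $\nu^+$ and $\nu^-$ with rate $\rho$. They have no atoms and charge every non-empty open subset of $D$.
\item For every $x$ in a dense $G_\delta$ subset of $D$, both $\nu^+$ and $\nu^-$ are weak limit points of $\pr_x(X_t\in\cdot\mid\tau>t)$ as $t\to\infty$. In particular, there is no Yaglom limit from such $x$.
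\item The bottom of the spectrum of $H$ equals $\rho$ and is not an eigenvalue.
\end{enumerate}
\end{theorem}

The usual purely exponential asymptotics of the survival probability fails as well.

\begin{corollary}\label{cor:tail}
Let $\mu$ be the uniform distribution on $D$. For the process in Theorem~\ref{thm:main},
\[
\lim_{t\to\infty}\frac1t\log\pr_\mu(\tau>t)=-\rho
\qquad\text{and}\qquad
\lim_{t\to\infty}e^{\rho t}\,\pr_\mu(\tau>t)=0.
\]
\end{corollary}

\begin{remark}
\begin{enumerate}[(a),leftmargin=*]
\item The measure $\nu^-$ is the image of $\nu^+$ under $x\mapsto-x$, and the mean of $\nu^+$ is not zero. Thus the conditioning breaks a symmetry shared by the process and the domain. All mixtures of $\nu^+$ and $\nu^-$ are quasi-stationary, because the two rates coincide.
\item The set of starting points in Part (c) is large in the sense of category. We do not claim that it has positive Lebesgue measure.
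\end{enumerate}
\end{remark}

\subsection{Outline of the approach and its scope}
A walk with jumps in a lattice $\Gamma$ never leaves the coset of its starting point. After killing outside a ball, it is described by finitely many finite matrices, and its smallest decay rate is a step function of the radius. (For autoregressive chains with two-valued innovations, a reduction to finite matrices and a locally constant decay rate appear in Vysotsky and Wachtel~\cite{VW23}.) If the radius is just above a point of discontinuity, then the smallest rate is attained only on tiny neighbourhoods of finitely many cosets. We start with a lattice for which these cosets meet the ball in a triangle and in its reflection.

We then add very short jumps in one lattice direction. On the torus $\R^d/\Gamma$ they move the walk along a closed geodesic. For a generic lattice, the direction can be chosen so that no such geodesic visits two of the optimal neighbourhoods. Therefore each optimal quasi-stationary distribution of the new walk is close to a single one of the old walk, and not to a mixture. Repeating this step makes the group of jumps dense while the asymmetry persists. The general scheme of successive periodic approximations is that of Anosov and Katok~\cite{AK70}.

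By a linear change of variables, Theorem~\ref{thm:main} holds for every ellipsoid. The choice of the geodesic needs $d\ge2$, and our method says nothing about intervals.

Sections~\ref{sec:lattice} and~\ref{sec:refine} deal with lattice walks. The process is constructed in Section~\ref{sec:constr}, where we also prove Part (a) of the theorem. Parts (b) and (c) are proved in Section~\ref{sec:qsd}, and Part (d) and the corollary in Section~\ref{sec:spec}.

\section{Walks on a lattice and their optimal clusters}\label{sec:lattice}

Denote by $B_s$ and $\oB_s$ the open and closed balls of radius $s$ centred at zero. We write $W$ for the Wasserstein distance of order one. On probability measures carried by a fixed closed ball, it metrizes weak convergence. For a measure $\Pi$ on $\R^d$, put
\[
|\Pi|=\Pi(\R^d),\qquad \sigma(\Pi)=\int|v|^2\,\Pi(dv).
\]

\subsection{Clusters}
We fix a basis $b_1,\dots,b_d$ of $\R^d$ such that
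\begin{equation}\label{eq:generic}
\text{the numbers }\langle b_i,b_j\rangle,\ i\le j,\text{ are algebraically independent over }\Q.
\end{equation}
Such bases are dense. We take ours close to a basis in which $0,b_1,b_2$ form an equilateral triangle with unit sides, while $b_3,\dots,b_d$ have length $2$ and are orthogonal to each other and to $b_1,b_2$. We can then assume that the only non-zero vectors of length at most $6/5$ in $\Gamma_1=\Z b_1+\dots+\Z b_d$ are
\begin{equation}\label{eq:six}
\pm b_1,\quad\pm b_2,\quad\pm(b_1-b_2),
\end{equation}
and that the triangle $T=\{0,b_1,b_2\}$ is acute and has circumradius less than $3/5$. Put $V=\Q b_1+\dots+\Q b_d$.

A pair $(\Gamma,\Pi)$ is {\it admissible} if $\Gamma\subset V$ is a lattice of rank $d$, and $\Pi$ is a finite symmetric measure with finite support in $\Gamma\setminus\{0\}$ that charges every non-zero point of $\Gamma\cap\oB_{6/5}$. Fix such a pair, and let $Y$ be the compound Poisson process with L\'evy measure $\Pi$.

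A {\it cluster} is a non-empty subset of a coset of $\Gamma$ that is contained in some closed ball of radius $3/5$. Up to translation, there are finitely many clusters. The generator of $Y$ killed on leaving a cluster $A$ is $-H_A$, where
\[
H_A(x,y)=|\Pi|\,\ind\{x=y\}-\Pi(\{y-x\}),\qquad x,y\in A.
\]
This matrix is symmetric and its off-diagonal entries are strictly negative. By the Perron--Frobenius theorem, its smallest eigenvalue $\lambda(A)$ is simple and has a strictly positive eigenvector $m_A$, which we normalize to be a probability measure on $A$. This measure is quasi-stationary for $Y$ in $A$ with rate $\lambda(A)$, and for $x,y\in A$,
\begin{equation}\label{eq:PF}
\lim_{t\to\infty}e^{\lambda(A)t}\,\pr_x(Y_t=y,\ Y_s\in A\text{ for all }s\le t)
=\frac{m_A(x)m_A(y)}{\sum_{z\in A}m_A(z)^2}.
\end{equation}

For a finitely supported function $u$ on $\R^d$, put $\|u\|^2=\sum_xu(x)^2$ and
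\[
\cE_\Pi(u)=\frac12\sum_x\int\big(u(x+v)-u(x)\big)^2\,\Pi(dv).
\]
Then $\lambda(A)$ is the minimum of $\cE_\Pi(u)/\|u\|^2$ over non-zero $u$ supported in $A$. Since a minimizer vanishes nowhere on $A$,
\begin{equation}\label{eq:strict}
\lambda(A')<\lambda(A)\quad\text{for clusters }A\subsetneq A'.
\end{equation}

\subsection{Critical radii}
For $0\le s\le3/5$ and $x\in\oB_s$, define
\[
A_s(x)=(x+\Gamma)\cap\oB_s,\qquad
\Lambda(s)=\min\{\lambda(A):A\subset\oB_s\text{ is a cluster}\}.
\]
A cluster can be translated into $\oB_s$ exactly when $s$ is at least the radius of its smallest enclosing ball. Hence $\Lambda$ is a non-increasing right-continuous step function. We call $(\Gamma,\Pi,r)$ a {\it critical triple} if $r\in(0,3/5)$ and $\Lambda(s)>\Lambda(r)$ for all $s<r$. In this case we put $\lambda=\Lambda(r)$ and denote by $\G$ the family of {\it optimal} clusters, that is, of clusters $G\subset\oB_r$ with $\lambda(G)=\lambda$. Note that $-G\in\G$ for $G\in\G$, and that $m_{-G}$ is the reflection of $m_G$.

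\begin{lemma}\label{lem:optimal}
For every critical triple, the family $\G$ is finite, and there exist $\overline R\in(r,3/5)$ and $g>0$ with the following properties.
\begin{enumerate}[a),leftmargin=*]
\item For every $G\in\G$, we have $(G+\Gamma)\cap\oB_{\overline R}=G$, and zero lies in the convex hull of $G\cap\partial B_r$.
\item Let $R\in[r,\overline R]$ and $x\in\oB_R$. Then either $\lambda(A_R(x))\ge\lambda+g$, or $A_R(x)=G+w$ for some $G\in\G$ and some $w$ with $|w|^2\le R^2-r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\overline R$ so that every cluster contained in $\oB_{\overline R}$ can be translated into $\oB_r$. Then choose $g$ so that no cluster has $\lambda(A)\in(\lambda,\lambda+g)$.

The first claim of a) follows from \eqref{eq:strict} and the equality $\Lambda(\overline R)=\lambda$. If the second claim were false, a small translation would move $G$ into the open ball $B_r$, contradicting criticality.

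If $\lambda(A_R(x))<\lambda+g$, then $\lambda(A_R(x))=\lambda$, and so $A_R(x)=G+w$ for some $G\in\G$. By a), there is a $z\in G$ with $|z|=r$ and $\langle z,w\rangle\ge0$. Hence $R^2\ge|z+w|^2\ge r^2+|w|^2$, which proves b). The same inequality with $R=r$ shows that distinct optimal clusters are not translates of each other. Thus $\G$ is finite.
\end{proof}

By Part a), two optimal clusters that have a common point coincide.

Our starting example is the lattice $\Gamma_1$ with the measure $\Pi_1$ that gives unit mass to each vector in \eqref{eq:six}. Its clusters are single points, pairs of neighbours, and translates of $\pm T$. The corresponding values of $\lambda(A)$ are $6$, $5$ and $4$. Therefore, if $r_1$ is the circumradius and $c$ is the circumcentre of $T$, then $(\Gamma_1,\Pi_1,r_1)$ is critical, and its optimal clusters are $\pm(T-c)$. The measures $m_{\pm(T-c)}$ are uniform. The triangle $T$ is not equilateral by \eqref{eq:generic}, so its centroid differs from $c$, and
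\begin{equation}\label{eq:beta}
\beta:=\Big|\int x\,m_{T-c}(dx)\Big|>0.
\end{equation}

\subsection{Two estimates for the Dirichlet form}
For $u\in L^2(\R^d)$ and any symmetric L\'evy measure $\Pi$, put
\[
\cD_\Pi(u)=\frac12\iint\big(u(x+v)-u(x)\big)^2\,\Pi(dv)\,dx.
\]
If $(\Gamma,\Pi)$ is admissible, then
\begin{equation}\label{eq:fibre}
\cD_\Pi(u)=\int_{\R^d/\Gamma}\cE_\Pi(u\ind_{x+\Gamma})\,dx.
\end{equation}
Similarly, $\cE_\Pi(u)$ is the sum of $\cE_\Pi(u\ind_{x+\Gamma})$ over the cosets.

Consider a critical triple and an $R\in[r,\overline R]$, and put
\[
O(R)=\bigcup_{G\in\G}\big(G+\oB_{\sqrt{R^2-r^2}}\big).
\]
Applying Lemma~\ref{lem:optimal}.b to every coset, we get, for $u$ vanishing outside $\oB_R$,
\begin{equation}\label{eq:lower}
\cE_\Pi(u)\ge\lambda\|u\|^2+g\|u\ind_{O(R)^c}\|^2,\qquad
\cD_\Pi(u)\ge\lambda\|u\|_{L^2}^2+g\|u\ind_{O(R)^c}\|_{L^2}^2.
\end{equation}

For bounds in the other direction, fix a non-zero $\chi\in C_c^\infty(B_1)$ with $\chi\ge0$. Let $G\in\G$, and let $\delta>0$ be at most half the length of the shortest non-zero vector of $\Gamma$. Define
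\[
u_{G,\delta}(x)=\sum_{z\in G}m_G(z)\,\chi\big((x-z)/\delta\big).
\]
This function is supported in $B_{r+\delta}$, and the terms of the sum have disjoint supports. Its restriction to any coset of $\Gamma$ is a multiple of a translate of $m_G$. We also have $\cD_{\widetilde\Pi}(u)\le\frac12\sigma(\widetilde\Pi)\|\nabla u\|_{L^2}^2$ for every smooth $u$ with compact support and every symmetric L\'evy measure $\widetilde\Pi$. Hence $u=u_{G,\delta}$ satisfies
\begin{equation}\label{eq:upper}
\cD_\Pi(u)=\lambda\|u\|_{L^2}^2,\qquad
\cD_{\widetilde\Pi}(u)\le C\delta^{-2}\sigma(\widetilde\Pi)\|u\|_{L^2}^2,
\end{equation}
where $C$ depends only on $\chi$.

\section{Refinement of the lattice}\label{sec:refine}

The next result is the inductive step of our construction. It allows us to add short jumps at any prescribed rate while hardly changing the optimal quasi-stationary distributions. Primes mark the objects associated with the new triple.

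\begin{proposition}\label{prop:refine}
Let $(\Gamma,\Pi,r)$ be a critical triple. Let $R>r$, $a>0$, $\eps>0$, and let $\theta$ be a unit vector. Then there exist a critical triple $(\Gamma',\Pi',r')$ with $\Gamma\subset\Gamma'$ and a non-zero $v\in\Gamma'$ such that:
\begin{enumerate}[(i),leftmargin=*]
\item $|v|\le\eps$, $\big|v/|v|-\theta\big|\le\eps$, and $\Pi'$ charges every non-zero point of $\Gamma'\cap\oB_{1/\eps}$;
\item $\Pi'-\Pi$ is a non-negative measure with mass at least $a$ at each of the points $\pm v$, and it satisfies $|\Pi'-\Pi|\le3a$ and $\sigma(\Pi'-\Pi)\le\eps$;
\item $r<r'<R$ and $\lambda\le\lambda'\le\lambda+\eps$;
\item for every $G'\in\G'$ there is a $G\in\G$ with $W(m_{G'},m_G)\le\eps$.
\end{enumerate}
\end{proposition}

We first find a direction in which the optimal clusters do not communicate. This is where we need \eqref{eq:generic} in full.

\begin{lemma}\label{lem:direction}
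Consider a critical triple.
\begin{enumerate}[a),leftmargin=*]
\item Distinct optimal clusters lie in distinct cosets of $V$.
\item For all $e\in\Gamma\setminus\{0\}$ outside a finite union of lines through zero, distinct optimal clusters lie in distinct cosets of the closed group $\Gamma+\R e$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Assume that $G,\widetilde G\in\G$ lie in the same coset of $V$. By Lemma~\ref{lem:optimal}.a and Carath\'eodory's theorem, zero is in the convex hull of affinely independent points $z_0,\dots,z_n\in G\cap\partial B_r$, where $n\ge1$. Take any $z\in\widetilde G\cap\partial B_r$. It suffices to prove that $z$ is one of the points $z_i$.

The vectors $u_i=z_i-z_0$, $1\le i\le n$, and $u=z-z_0$ belong to $V$. Since all our points have the same norm,
\[
-2\langle z_0,u_i\rangle=|u_i|^2,\qquad -2\langle z_0,u\rangle=|u|^2.
\]
The point $z_0$ is in the linear span of $u_1,\dots,u_n$. So, if $M$ is the Gram matrix of these vectors, then
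\begin{equation}\label{eq:sphere}
|u|^2=\sum_{i,j=1}^n\langle u,u_i\rangle\,(M^{-1})_{ij}\,|u_j|^2.
\end{equation}
Property \eqref{eq:generic} is shared by all bases of $V$ over $\Q$, since a change of basis acts on the Gram entries by an invertible rational linear map. If $u,u_1,\dots,u_n$ were linearly independent, they would be part of such a basis, and \eqref{eq:sphere} would express one Gram entry as a rational function of the others. Hence $u=\sum_iq_iu_i$ with rational $q_i$, and \eqref{eq:sphere} becomes
\[
\sum_{i,j}q_iq_j\langle u_i,u_j\rangle=\sum_iq_i|u_i|^2.
\]
Comparing coefficients, we get $q_i^2=q_i$ and $q_iq_j=0$ for $i\ne j$. Thus $u\in\{0,u_1,\dots,u_n\}$, as needed.

b) The group $\Gamma+\R e$ is closed because $e\in\Gamma$. Let $y$ be the difference of two points from distinct optimal clusters, so that $y\notin V$. Suppose that $y\in se+\Gamma$ and $y\in\tilde s\tilde e+\Gamma$ for real $s,\tilde s$ and non-parallel $e,\tilde e\in\Gamma$. Then $se-\tilde s\tilde e\in\Gamma$, which forces $s$ to be rational and $y$ to be in $V$. Hence each of the finitely many $y$ excludes at most one line.
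\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
The directions of lattice vectors are dense in the unit sphere, which has no isolated points since $d\ge2$. So we can choose an $e$ as in Lemma~\ref{lem:direction}.b with $|e/|e|-\theta|\le\eps$. Put $L=\Gamma+\R e$. The cosets $G+L$, $G\in\G$, are at positive distances from each other. Fix an $s\in(r,\min(R,\overline R))$ so close to $r$ that $\eta=\sqrt{s^2-r^2}$ satisfies
\begin{equation}\label{eq:eta}
\eta<\eps\qquad\text{and}\qquad 2\eta<\dist(G+L,\widetilde G+L)\quad\text{for distinct }G,\widetilde G\in\G.
\end{equation}

For large integer $N$, put $v_N=e/N$ and $\Gamma^N=\Gamma+\Z v_N\subset L$. Let $\Pi^N$ be the sum of $\Pi$, of two atoms of mass $a$ at $\pm v_N$, and of the uniform measure of total mass $N^{-3}$ on the non-zero points of $\Gamma^N\cap\oB_N$. The pair $(\Gamma^N,\Pi^N)$ is admissible, and
\begin{equation}\label{eq:sigmaN}
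\sigma(\Pi^N-\Pi)\le2a|e|^2N^{-2}+N^{-1}\to0.
\end{equation}
Let $\Lambda^N$ be the function $\Lambda$ of this pair, and put
\[
\lambda^N=\Lambda^N(s),\qquad r^N=\min\{s'\ge0:\Lambda^N(s')=\lambda^N\}\le s.
\]
We claim that $(\Gamma^N,\Pi^N,r^N)$ and $v_N$ have the required properties for all $N$ large enough. This is clear for (i) and (ii). The rest takes three steps.

1. {\it We have $\lambda^N\ge\lambda$ and $\lambda^N\to\lambda$.} The inequality follows from $\Pi^N\ge\Pi$ and \eqref{eq:lower}. For the convergence, take $u=u_{G,\delta}$ with a fixed small $\delta\le s-r$. By \eqref{eq:fibre} for the new pair and by \eqref{eq:upper},
\[
\lambda^N\le\cD_{\Pi^N}(u)/\|u\|_{L^2}^2\le\lambda+C\delta^{-2}\sigma(\Pi^N-\Pi).
\]

2. {\it We have $r^N>r$ for large $N$.} Let $u$ be supported in the intersection of $\oB_r$ with a coset of $\Gamma^N$. By the choice of $e$, this coset meets at most one $G\in\G$. Put $G=\varnothing$ if it meets none. Since $O(r)$ is the union of the optimal clusters, \eqref{eq:lower} gives
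\[
\cE_{\Pi^N}(u)-\lambda\|u\|^2\ge g\|u\ind_{G^c}\|^2+a\sum_{z\in G}\big(u(z+v_N)-u(z)\big)^2.
\]
For large $N$ we have $v_N\notin\Gamma$, so $G+v_N$ is disjoint from $G$, and
\[
\|u\|^2\le3\|u\ind_{G^c}\|^2+2\sum_{z\in G}\big(u(z+v_N)-u(z)\big)^2.
\]
Hence $\Lambda^N(r)\ge\lambda+\min(g/3,a/2)$, which exceeds $\lambda^N$ for large $N$ by Step 1. Thus $r^N>r$, the new triple is critical, and (iii) holds.

3. {\it Property (iv) holds for large $N$.} Otherwise there are, for infinitely many $N$, optimal clusters $G^N$ of the new triples such that their quasi-stationary distributions $\nu^N$ satisfy
\begin{equation}\label{eq:far}
W(\nu^N,m_G)>\eps\qquad\text{for all }G\in\G.
\end{equation}
Pick $x^N\in G^N$. Along a subsequence, $x^N\to x^*$ and $\nu^N\to\nu$ weakly. Since $G^N\subset x^N+L$ and $L$ is closed, $\nu$ is carried by $(x^*+L)\cap\oB_s$.

Let $Y^N$ be the compound Poisson process with L\'evy measure $\Pi^N$. By quasi-stationarity and the inclusion $G^N\subset\oB_s$, for any bounded continuous $f\ge0$ we have
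\[
e^{-\lambda^Nt}\nu^N(f)\le\E_{\nu^N}\Big[f(Y^N_t);\ \sup_{t'\le t}|Y^N_{t'}|\le s\Big].
\]
We can realize $Y^N$ as the sum of $Y$ and an independent martingale, which tends to zero in probability uniformly on $[0,t]$ by \eqref{eq:sigmaN} and Doob's inequality. So the pair $(Y_t^N,\sup_{t'\le t}|Y^N_{t'}|)$ under $\pr_{\nu^N}$ converges in law to the corresponding pair for $Y$ under $\pr_\nu$. The function under the expectation is upper semicontinuous in this pair. Therefore,
\begin{equation}\label{eq:sub}
e^{-\lambda t}\nu\le\nu K_t
\end{equation}
as measures, where $K_t$ is the semigroup of $Y$ killed on leaving the closed ball $\oB_s$.

Put $\varphi(x)=m_{A_s(x)}(x)$ for $x\in\oB_s$. This is a strictly positive Borel function with finitely many values, and
\[
K_t\varphi(x)=e^{-\lambda(A_s(x))t}\varphi(x)\le e^{-\lambda t}\varphi(x).
\]
Hence the integral of $\varphi$ with respect to the non-negative measure $\nu K_t-e^{-\lambda t}\nu$ is non-positive, and so \eqref{eq:sub} is an equality.

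Now let $t\to\infty$ in $\nu(f)=\int e^{\lambda t}K_tf\,d\nu$. Only finitely many matrices are involved, so \eqref{eq:PF} and bounded convergence yield
\[
\nu(f)=\int_{\{x:\ \lambda(A_s(x))=\lambda\}}c(x)\,m_{A_s(x)}(f)\,\nu(dx)
\]
with a function $c\ge0$ that does not depend on $f$. Taking $f=1$, we see that $\nu$ is a mixture of the measures $m_{A_s(x)}$ with $x\in x^*+L$ and $\lambda(A_s(x))=\lambda$.

For every such $x$, Lemma~\ref{lem:optimal}.b gives $A_s(x)=G+w$ with $G\in\G$ and $|w|\le\eta$. Then $\dist(x^*+L,G+L)\le\eta$, and by \eqref{eq:eta} the cluster $G$ is the same for all these $x$. Thus $\nu$ is a mixture of translates of one measure $m_G$ by vectors of length at most $\eta$. We conclude that $W(\nu,m_G)\le\eta<\eps$, which contradicts \eqref{eq:far}.
\end{proof}

\section{Construction of the process and its regularity}\label{sec:constr}

\subsection{Choice of the parameters}
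Starting with $(\Gamma_1,\Pi_1,r_1)$, we define critical triples $(\Gamma_k,\Pi_k,r_k)$ by induction. We attach the index $k$ to the objects $\lambda,\G,g,\overline R,O(\cdot)$ of the $k$th triple, and denote its compound Poisson process by $Y^k$. Let $\theta_k$ run periodically through the coordinate unit vectors. Given the $k$th triple, we make the following choices in turn.

1. Take an $R_k\in(r_k,\overline R_k]$ such that the Lebesgue measure of $O_k(R_k)$ is at most $1/k$. If $k\ge2$, we also require that $R_k<(r_{k-1}+R_{k-1})/2$, which is possible by Item 4 below.

2. Using \eqref{eq:PF}, take a $t_k\ge k$ such that for all $G\in\G_k$ and $z\in G$, the law of $Y^k_{t_k}$ started at $z$ and conditioned to stay in $G$ up to time $t_k$ is within $1/k$ of $m_G$ in total variation. Let $p_k>0$ be the smallest of the probabilities of these conditioning events. Put
\[
a_k=\frac{p_k}{kt_k}\quad\text{for odd }k,\qquad a_k=1\quad\text{for even }k.
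\]

3. Put $h_k=\min_{G\in\G_k}\dist(G,-G)$; we check below that $h_k>0$. Take a positive $\eps_k\le\min(g_k,h_k)/k$ such that
\begin{equation}\label{eq:eps}
\eps_1\le\frac\beta4,\qquad
\eps_k\le\min\Big(\frac{\eps_{k-1}}2,\ \frac{p_{k-1}\delta_{k-1}^2}{kt_{k-1}}\Big)\quad\text{for }k\ge2.
\end{equation}

4. Apply Proposition~\ref{prop:refine} with $R=(r_k+R_k)/2$, $a=a_k$, $\eps=\eps_k$ and $\theta=\theta_k$. This gives the next triple and a vector $v_k$. Finally, let $2\delta_k$ be the minimum of $r_{k+1}-r_k$ and the length of the shortest non-zero vector of $\Gamma_k$.

By (iv), for $n\ge k$ we have
\begin{equation}\label{eq:chain}
\min_{G\in\G_k}W(m_{\widetilde G},m_G)\le\eps_k+\dots+\eps_{n-1}\le2\eps_k,\qquad \widetilde G\in\G_n.
\end{equation}
Taking $k=1$ and using \eqref{eq:beta}, we see that the mean of $m_{\widetilde G}$ has norm at least $\beta/2$. Hence the optimal clusters $\widetilde G$ and $-\widetilde G$ are distinct, and therefore disjoint. This shows that $h_n>0$, using only the choices made before step $n$.

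The sequences $r_k$ and $\lambda_k$ increase to finite limits $r_\infty$ and $\rho>0$. We have $r_{k+1}<r_\infty\le(r_k+R_k)/2$, and thus
\begin{equation}\label{eq:margin}
r_k+2\delta_k<r_\infty<R_k-2\delta_k,\qquad 0\le\rho-\lambda_k\le2\eps_k.
\end{equation}
By Lemma~\ref{lem:optimal}.a,
\begin{equation}\label{eq:shell}
|z|\le r_k\ \text{ for }z\in G\qquad\text{and}\qquad|z|>R_k\ \text{ for }z\in(G+\Gamma_k)\setminus G,\qquad G\in\G_k.
\end{equation}

The measures $\Pi_k$ increase to a symmetric measure $\Pi$ with $\sigma(\Pi-\Pi_k)\le2\eps_k$. It is infinite because $a_k=1$ for even $k$. By (i), the closure of the group $\bigcup_k\Gamma_k$ contains the coordinate axes, so this group is dense. Each of its non-zero points is an atom of $\Pi$. Hence the support of $\Pi$ is $\R^d$.

Realize the processes $Y^k$ so that $Y^1$ and the differences $Y^{k+1}-Y^k$ are independent compound Poisson processes. They converge in $L^2$, uniformly on bounded time intervals, to a symmetric L\'evy process $X$ with L\'evy measure $\Pi$ and no Gaussian part. The process $Z^k=X-Y^k$ is independent of $Y^k$, and by Doob's inequality,
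\begin{equation}\label{eq:doob}
\pr\Big(\sup_{s\le t}|Z^k_s|\ge\delta\Big)\le\frac{2t\eps_k}{\delta^2}.
\end{equation}
We shall prove Theorem~\ref{thm:main} and Corollary~\ref{cor:tail} for this process and $D=B_{r_\infty}$. The statements for the unit ball follow on replacing $X$ by $X/r_\infty$.

\subsection{Irreducibility and the Feller property}
Let $x\in D$, $t>0$, and let $U\subset D$ be open and non-empty. Choose an atom $v$ of $\Pi$ and a $\delta>0$ such that $x+B_\delta\subset D$ and $x+v+B_\delta\subset U$. For large $k$, with positive probability $Y^k$ makes the single jump $v$ during $[0,t]$, while $Z^k$ stays in $B_\delta$. Hence $P_t(x,U)>0$.

Put $M_t=\sup_{s\le t}|X_s|$.

\begin{lemma}\label{lem:boundary}
Let $x\in\overline D$ and $t>0$. Then $\pr_x(|X_t-y|=q)=0$ for all $y\in\R^d$ and $q\ge0$. Moreover, $\pr_x$-a.s.\ we have $M_t<r_\infty$ on $\{\tau>t\}$ and $M_t>r_\infty$ on $\{\tau\le t\}$.
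\end{lemma}

\begin{proof}
Let $F=\{|X_t-y|=q\}$. For even $k$, by (ii) we can write $Y^{k+1}-Y^k$ as the sum of $v_kS$ and an independent process, where $S$ is a simple random walk on $\Z$ that jumps in each direction at rate one. A line meets a sphere in at most two points. Conditioning on everything except $S$, we get
\[
\pr_x(F\mid Y^1,\dots,Y^k)\le\max_{i,j\in\Z}\pr(S_t\in\{i,j\})<1.
\]
The bound does not depend on $k$, and the left-hand side converges a.s.\ to $\ind_F$ by L\'evy's zero-one law. Hence $\pr_x(F)=0$.

In particular, $X_s\ne0$ a.s.\ under $\pr$ for every $s>0$. If $|z|=r_\infty$, then at least one of the points $z\pm X_s$ is outside $\overline D$, and by symmetry $\pr_z(|X_s|>r_\infty)\ge1/2$. By Blumenthal's zero-one law, the process started on $\partial D$ leaves $\overline D$ immediately. On the event $\{\tau\le t\}$, a.s.\ either $|X_\tau|>r_\infty$, or $|X_\tau|=r_\infty$ and $\tau<t$. In both cases $M_t>r_\infty$ a.s., in the second one by the strong Markov property.

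Finally, let $\tau_n$ be the first time when $|X_s|\ge r_\infty-1/n$. By quasi-left-continuity of $X$ (see \cite[Chapter~I]{Ber96}), $\tau_n$ increases to $\tau$ a.s. So on $\{\tau>t\}$ we have $\tau_n>t$ for some $n$, and then $M_t<r_\infty$.
\end{proof}

For a bounded continuous $f$ on $D$, the lemma gives
\[
P_tf(x)=\E\Big[f(x+X_t);\ \sup_{s\le t}|x+X_s|<r_\infty\Big],\qquad x\in\overline D,
\]
and the supremum a.s.\ differs from $r_\infty$. By dominated convergence, the right-hand side is continuous on $\overline D$, and it vanishes on $\partial D$. This proves Part (a) of Theorem~\ref{thm:main}.

\section{Quasi-stationary distributions and divergence of the conditional distributions}\label{sec:qsd}

\subsection{The measures $\nu^+$ and $\nu^-$}
Choose any clusters $\widetilde G_n\in\G_n$, and let $\nu^+$ be the weak limit of $m_{\widetilde G_n}$ along a subsequence. By \eqref{eq:margin} and \eqref{eq:shell}, the process $Y^n$ started in $\widetilde G_n$ leaves this set exactly when it leaves $D$. Hence, for bounded continuous $f$ on $\R^d$ and $t>0$,
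\[
e^{-\lambda_nt}m_{\widetilde G_n}(f)=\E_{m_{\widetilde G_n}}\Big[f(Y^n_t);\ \sup_{s\le t}|Y^n_s|<r_\infty\Big].
\]
By \eqref{eq:doob}, along our subsequence the pair $(Y^n_t,\sup_{s\le t}|Y^n_s|)$ converges in law to $(X_t,M_t)$ under $\pr_{\nu^+}$. Lemma~\ref{lem:boundary} shows that $\pr_{\nu^+}(M_t=r_\infty)=0$. So we can pass to the limit and obtain $e^{-\rho t}\nu^+=\nu^+P_t$. The right-hand side is carried by $D$, hence so is $\nu^+$, and \eqref{eq:qsd} holds. The same identity shows that $\nu^+$ has no atoms, by Lemma~\ref{lem:boundary}, and that it charges all non-empty open subsets of $D$, by irreducibility. By symmetry, the reflection $\nu^-$ of $\nu^+$ has the same properties.

The families $\G_k$ are finite, so \eqref{eq:chain} implies that for every $k$ there is a $G_k\in\G_k$ with
\begin{equation}\label{eq:approx}
W(\nu^+,m_{G_k})=W(\nu^-,m_{-G_k})\le2\eps_k.
\end{equation}
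Put $U_k=G_k+B_{h_k/2}$. Applying \eqref{eq:approx} to the $1$-Lipschitz function $\dist(\cdot,G_k)$, we get
\[
\nu^+(U_k^c)\le4\eps_k/h_k\le4/k.
\]
The sets $U_k$ and $-U_k$ are disjoint, so $\nu^-(U_k)\le4/k$ as well. Since $k$ is arbitrary, $\nu^+$ and $\nu^-$ are mutually singular. This proves Part (b).

\subsection{Absence of the Yaglom limit}
Let $k$ be odd, and consider the event
\[
F_k=\Big\{\sup_{s\le t_k}|Z^k_s|<\delta_k\Big\}.
\]
It occurs if $Y^{k+1}-Y^k$ does not jump during $[0,t_k]$ and $Z^{k+1}$ stays in $B_{\delta_k}$. By (ii), \eqref{eq:doob} and \eqref{eq:eps},
\begin{equation}\label{eq:Fk}
\pr(F_k^c)\le3a_kt_k+2t_k\eps_{k+1}\delta_k^{-2}\le5p_k/k.
\end{equation}

Let $z\in G_k$ and $|x-z|<\delta_k$. We compare the process $x+X$, whose exit time from $D$ we denote by $\tau$, with the process $z+Y^k$. Let $S_k$ be the event that the latter stays in $G_k$ up to time $t_k$. This event is independent of $F_k$, and $\pr(S_k)\ge p_k$. On $F_k$, the two processes are at distance less than $2\delta_k$ during $[0,t_k]$. By \eqref{eq:margin} and \eqref{eq:shell},
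\[
\{\tau>t_k\}\cap F_k=S_k\cap F_k.
\]
Together with \eqref{eq:Fk}, this shows that the conditional probabilities given $\{\tau>t_k\}$ and given $S_k\cap F_k$ differ by $O(1/k)$ in total variation. Given $S_k\cap F_k$, the law of $z+Y^k_{t_k}$ is within $1/k$ of $m_{G_k}$ by the choice of $t_k$. Using \eqref{eq:approx}, we arrive at
\begin{equation}\label{eq:cond}
\sup_{x\in G_k+B_{\delta_k}}W\big(\pr_x(X_{t_k}\in\cdot\mid\tau>t_k),\,\nu^+\big)\le2\delta_k+2\eps_k+O(1/k),
\end{equation}
and the right-hand side tends to zero.

The lattices $\Gamma_k$ increase and their union is dense, so their covering radii tend to zero. The set $G_k$ is the intersection of $\oB_{r_k}$ with a coset of $\Gamma_k$, and $r_k\to r_\infty$. Hence every non-empty open subset of $D$ meets $G_k$ for all large $k$. By Baire's theorem,
\[
\Omega=\bigcap_{n\ge1}\ \bigcup_{k\ge n,\ k\text{ odd}}(G_k+B_{\delta_k})
\]
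is a dense $G_\delta$ subset of $D$, and so is $\Omega\cap(-\Omega)$. By \eqref{eq:cond} and symmetry, $\nu^+$ is a limit point of the conditional distributions for $x\in\Omega$, and $\nu^-$ is a limit point for $x\in-\Omega$. This proves Part (c).

\section{The bottom of the spectrum}\label{sec:spec}

We use the standard description of the Dirichlet form of a killed symmetric process; see \cite[Example~1.4.1 and Section~4.4]{FOT11}. The quadratic form of $H$ is the restriction of $\cD_\Pi$ to a space that contains $C_c^\infty(D)$ and consists of functions vanishing a.e.\ outside $D$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Let $u$ be in this space. Since $\Pi\ge\Pi_k$ and $D\subset\oB_{R_k}$, it follows from \eqref{eq:lower} that
\begin{equation}\label{eq:final}
\cD_\Pi(u)\ge\lambda_k\|u\|_{L^2}^2+g_k\|u\ind_{O_k(R_k)^c}\|_{L^2}^2
\end{equation}
for every $k$. Hence the spectrum of $H$ is contained in $[\rho,\infty)$.

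For odd $k$, consider $u_k=u_{G_k,\delta_k}$, which belongs to $C_c^\infty(D)$ by \eqref{eq:margin}. Split $\Pi$ into $\Pi_k$, $\Pi_{k+1}-\Pi_k$ and $\Pi-\Pi_{k+1}$. We use \eqref{eq:upper} for the first and the third parts, and the bound $\cD_{\widetilde\Pi}(u)\le2|\widetilde\Pi|\,\|u\|_{L^2}^2$ for the second one. This gives
\begin{equation}\label{eq:test}
\cD_\Pi(u_k)/\|u_k\|_{L^2}^2\le\lambda_k+6a_k+2C\eps_{k+1}\delta_k^{-2}.
\end{equation}
By \eqref{eq:eps}, the right-hand side tends to $\rho$ along odd $k$. So $\rho$ is the bottom of the spectrum.

If $Hu=\rho u$, then $\cD_\Pi(u)=\rho\|u\|_{L^2}^2$, and by \eqref{eq:final} and \eqref{eq:margin},
\[
\|u\ind_{O_k(R_k)^c}\|_{L^2}^2\le\frac{2\eps_k}{g_k}\|u\|_{L^2}^2\le\frac2k\|u\|_{L^2}^2.
\]
The Lebesgue measure of $O_k(R_k)$ tends to zero, so the left-hand side tends to $\|u\|_{L^2}^2$. Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
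The probability $\pr_\mu(\tau>t)$ is a constant multiple of the scalar product $\langle\ind_D,P_t\ind_D\rangle$ in $L^2(D)$. The spectral measure of $\ind_D$ is carried by $(\rho,\infty)$, so $e^{\rho t}\langle\ind_D,P_t\ind_D\rangle\to0$ by dominated convergence. On the other hand, by positivity of $P_t$ and Jensen's inequality for the spectral measure of $u_k$,
\[
\|u_k\|_\infty^2\langle\ind_D,P_t\ind_D\rangle\ge\langle u_k,P_tu_k\rangle
\ge\|u_k\|_{L^2}^2\exp\big(-t\,\cD_\Pi(u_k)/\|u_k\|_{L^2}^2\big).
\]
Combined with \eqref{eq:test}, this gives $\liminf_{t\to\infty}t^{-1}\log\pr_\mu(\tau>t)\ge-\rho$.
\end{proof}

\end{document}
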